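\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rdeg}{\operatorname{\R deg}}

\begin{document}

\title{Real evolutes beyond the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The evolute, or Euclidean distance discriminant, of a general hypersurface of degree $d$ in $n$-space has degree $D=(n+1)d^n+O(d^{n-1})$. For every $n\ge3$ we determine the leading term of three real invariants of evolutes:
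1) the maximal number of real points on a line is $D-O(d^{n-1})$;
2) the maximal number of real $k$-fold points in a $k$-plane is $(1+o(1))D^k/k!$;
3) the maximal number of chambers in the complement is $(1+o(1))D^n/n!$.
The first invariant is also asymptotic to the complex degree for hypersurface sections of any variety of dimension at least three with a smooth real point. This answers, asymptotically, the higher-dimensional forms of three problems of Piene, Riener and Shapiro. The main step concerns apparent contours. By Klein's theorem at most one third of the inflection points of a smooth plane curve are real; we show that almost all inflection points of the apparent contour of a smooth surface can be real.
\end{abstract}

\maketitle

\section{Historical background}

The normals to a hypersurface in Euclidean space envelop a second hypersurface, formed by the centres of principal curvature. For plane curves this is the evolute of Apollonius and Huygens. For surfaces it is the surface of centres, whose degree for a general surface of degree $d$ is $2d(d-1)(2d-1)$, see \cite{Sa}. A complex theory in all dimensions was built by Trifogli and Catanese \cite{Tr,CT}, and Piene \cite{Pi} has recently revisited the enumerative geometry of evolutes and their singularities.

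The same object appears in optimization as the \emph{ED discriminant} \cite{DHOST}. The number of real critical points of the distance from a data point to a variety can change when the data point crosses it. Here the real locus is what matters. One wants to know how often a moving data point can cross it, and into how many chambers it divides the space of data.

Piene, Riener and Shapiro \cite{PRS} raised these questions for plane curves of degree $d$. They found evolutes meeting a line in $d(d-2)$ real points, out of $3d(d-1)$ complex ones, and gave a lower bound of order $d^4$ for the number of crunodes. They also asked for the maximal number of chambers and for the true leading coefficients. Their $d(d-2)$ points come from real inflection points, which send the evolute to infinity. By Klein's theorem \cite{Kl} a smooth curve has at most $d(d-2)$ of these, so this source cannot supply more than a third of the complex count.

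We show that nothing of this loss remains in dimension three and higher. We know of no earlier determination of these leading coefficients for any $n\ge 3$.

\section{Basic notions, problems and results}

Let $V\subset\C^M$ be an irreducible affine variety of dimension $n\ge2$, defined over $\R$ and having a smooth real point. The main case is $V=\C^n$. For a polynomial $F$, let $X_F$ be the set of smooth points of $V$ at which $F=0$ and $d(F|_V)\ne0$. We extend the Euclidean scalar product bilinearly to $\C^M$ and write $|p|^2=\langle p,p\rangle$. Constants implied by $O(\cdot)$ in counting estimates depend only on $V$.

\begin{definition}
A point $q\in\C^M$ is \emph{focal}, with \emph{foot} $p\in X_F$, if $p$ is a degenerate critical point of $|\cdot-q|^2$ on $X_F$. The \emph{ED discriminant} $\Sigma_F$ is the Zariski closure of the set of focal points. The \emph{real evolute} $E_F\subset\R^M$ consists of the real focal points with a real foot. Its \emph{$k$-fold locus} $E_F^{(k)}$ consists of those with at least $k$ distinct real feet.
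\end{definition}

The focal points are the critical values of the endpoint map of the normal bundle, so $\Sigma_F\ne\C^M$. By $\deg\Sigma_F$ we mean the degree of its part of codimension one. If $V=\C^n$, then $q$ is focal with foot $p\in X_F$ exactly when, for some $t$,
\begin{equation}\label{eq:focal}
q=p+t\nabla F(p),\qquad
\det\begin{pmatrix} I+tF''(p)&\nabla F(p)\\ \nabla F(p)^{\mathsf T}&0\end{pmatrix}=0 .
\end{equation}
In this case the connected components of $\R^n\setminus E_F$ are called \emph{chambers}.

\begin{definition}
Let $Y\subset\R^M$ be semialgebraic of codimension at least $k$. Then $\Rdeg_k Y$ is the largest $j$ such that all affine $k$-planes in some nonempty open set meet $Y$ in at least $j$ points. We write $\Rdeg=\Rdeg_1$.
\end{definition}

For hypersurfaces this is the $\R$-degree of \cite{LSS,PRS}. Clearly $\Rdeg E_F\le\deg\Sigma_F$. The following problems extend Problems 1, 4 and 5 of \cite{PRS} (numbered as in the arXiv version), in so far as these concern the evolute.

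\begin{problem}\label{pr:deg}
How large can $\Rdeg E_F$ be for $F$ of degree $d$?
\end{problem}

\begin{problem}\label{pr:mult}
How large can $\Rdeg_kE_F^{(k)}$ be?
\end{problem}

For $k=2$ this counts the crunodes of a plane section of the evolute. For $k=n=M$ it counts the common centres of $n$ real curvature spheres.

\begin{problem}\label{pr:ch}
How many chambers can there be?
\end{problem}

Our answers are as follows.

\begin{theorem}\label{th:deg}
Let $n\ge3$.
\begin{itemize}
\item[\rm(i)] If $V=\C^n$, the maximum of $\Rdeg E_F$ over real polynomials of degree $d$ and the maximum of $\deg\Sigma_F$ over complex ones are both $(n+1)d^n+O(d^{n-1})$.
\item[\rm(ii)] For arbitrary $V$, both maxima are $(n+1+o(1))\deg V\cdot d^n$ as $d\to\infty$.
\end{itemize}
\end{theorem}

In the next theorem \emph{generic} refers to the Zariski open set of Lemma~\ref{lm:generic}.

\begin{theorem}\label{th:ch}
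Let $V=\C^n$ with $n\ge3$, and let $1\le k\le n$. As $F$ runs over the generic real polynomials of degree $d$,
\begin{align*}
\max_F\ \Rdeg_kE_F^{(k)}&=\frac{(n+1)^k}{k!}\,d^{nk}\bigl(1+O(d^{-n/(n+1)})\bigr),\\
\max_F\ \#\{\text{chambers}\}&=\frac{(n+1)^n}{n!}\,d^{n^2}\bigl(1+O(d^{-n/(n+1)})\bigr).
\end{align*}
\end{theorem}

All our lower bounds hold on nonempty open sets of real polynomials. For example, the surface of centres of a smooth surface of degree $d$ can meet a line in $4d^3-O(d^2)$ real points. It can have $(\frac{32}3+o(1))d^9$ real triple points and asymptotically as many chambers. In these respects an evolute can behave like a generic arrangement of real hyperplanes of the same degree.

The construction has three steps. First we build surfaces whose apparent contours have almost only real inflection points. We use Viro's patchworking \cite{Vi} together with the Horn--Kapranov parametrization \cite{Ka}. Patchworking was applied to inflection points of plane curves by Brugall\'e and L\'opez de Medrano \cite{BL}, and to parabolic curves and their special points in \cite{BB,ACG}. The new point here is the choice of very elongated unimodular tetrahedra, which makes all four contributions of each tetrahedron real. Next we raise the dimension by means of coverings with real branch points. Finally we place many small copies of the resulting hypersurface at the points of a complete intersection, much as in the full packings of \cite{MP}. Seen from afar, each copy contributes a bundle of almost flat sheets to the evolute.

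Our results are asymptotic, and they give nothing new for $n=2$.

\section{Preliminaries}

\subsection{The complex degree}
Exact formulas are known under genericity assumptions \cite{Tr,CT}. We need only the following bound, which holds without them. We use B\'ezout's inequality in this form \cite[Example 12.3.1]{Fu}: the number of irreducible components of an intersection of varieties is at most the product of their degrees.

\begin{proposition}\label{pr:complex}
If $\deg F\le d$, then $\deg\Sigma_F\le(n+1)\deg V\cdot d^n+O(d^{n-1})$.
\end{proposition}

\begin{proof}
We may assume $F|_V\not\equiv0$. Consider the closure of the set of pairs $(p,q)$ with $p$ smooth on $V$ and $q-p\perp T_pV$. It is an irreducible variety of dimension $M$, independent of $F$. Intersect it with $\{F(p)=0\}$, project to $q$, and take the closure. The result $\Sigma_0$ is a proper subvariety whose hypersurface components have total degree $O(d)$. It remains to bound the degree of the union $\Sigma'$ of those hypersurface components of $\Sigma_F$ that are not in $\Sigma_0$.

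A general line $q(s)=q_0+sa$ meets $\Sigma'$ in $\deg\Sigma'$ focal points $q(s_i)\notin\Sigma_0$. Each of them has a foot $p_i$ with $a\not\perp T_{p_i}X_F$. Indeed, for a fixed focal point this fails only for $a$ in a proper subspace. So the bad pairs (point of $\Sigma'$, direction) form a set of dimension less than $2M-2$, the dimension of the space of lines.

Put $x=\langle p-q_0,a\rangle$ and $y=-\frac12|p-q_0|^2$. Up to an additive constant, $-\frac12|p-q(s)|^2=sx+y$. At $p_i$ the form $s_i\,dx+dy$ is nonzero on $TV$ and zero on $TX_F$, while $dx$ is nonzero on $TX_F$. Hence $x$, $y$ and $n-2$ general linear functions $z=(z_1,\dots,z_{n-2})$ are local coordinates on $V$ at every $p_i$.

Take $M-n$ general linear combinations of a fixed set of generators of the ideal of $V$, and let $J$ be the Jacobian of these together with $x,y,z$. Then $J(p_i)\ne0$, and $x,y,z$ are local coordinates everywhere on $V\cap\{J\ne0\}$. By Cramer's rule, $J\partial_x$, $J\partial_y$ and $J\partial_{z_j}$ are polynomial vector fields of degree $O(1)$. Using partial derivatives in these coordinates, define $W\subset V\cap\{J\neq0,\ F_y\ne0\}$ by
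\[
F=0,\qquad F_z=0,\qquad \det\begin{pmatrix}F''&\nabla F\\ \nabla F^{\mathsf T}&0\end{pmatrix}=0 .
\]
These equations say that $sx+y$, with $s=F_x/F_y$, has a degenerate critical point on $X_F$. Thus $p_i\in W$. Since the line contains finitely many focal points, $F_x/F_y$ is constant on each irreducible component of $W$. Therefore $W$ has at least $\deg\Sigma'$ components. After clearing powers of $J$, the first $n-1$ equations have degree at most $d+O(1)$ and the last has degree at most $(n+1)d+O(1)$. B\'ezout's inequality finishes the proof.
\end{proof}

\subsection{Generic hypersurfaces}

\begin{lemma}\label{lm:generic}
Let $V=\C^n$ and $d\ge3n+2$. All $F$ in a nonempty Zariski open set of polynomials of degree $d$ have the following properties.
\begin{itemize}
\item[\rm(i)] The gradient of $F$ does not vanish on $\{F=0\}$, and the gradient of the top-degree part $F_d$ vanishes only at the origin.
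\item[\rm(ii)] For $1\le k\le n+1$, the complex tuples $(q,p_1,\dots,p_k)$ in which $p_1,\dots,p_k$ are distinct feet of a focal point $q$ form a set of dimension at most $n-k$. In particular, no focal point has $n+1$ feet.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is standard. For (ii), fix $q$ and consider the pairs (point $p$, $2$-jet of a function at $p$) that make $q$ focal with foot $p$. By \eqref{eq:focal} they are parametrized by the gradient, the Hessian and $t$, subject to one nontrivial equation. So they have codimension at least $n+1$ among all such pairs. Polynomials of degree at most $3k-1$ realize arbitrary $2$-jets at $k$ distinct points. Hence the relevant tuples $(F,q,p_1,\dots,p_k)$ have codimension at least $k(n+1)$. The fibre over a general $F$ has dimension at most $n+kn-k(n+1)=n-k$.
\end{proof}

\begin{remark}
For generic real $F$, the real locus of $\Sigma_F$ differs from $E_F$ by a set of codimension at least two. Indeed, the non-focal points of $\Sigma_F$ have codimension at least two in $\C^n$, and a real point with a non-real foot also has the conjugate foot. So one may equally count chambers in the complement of $\Sigma_F\cap\R^n$.
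\end{remark}

\subsection{Interpolation at many real points}
Call a finite set $S$ of smooth real points of $V$ \emph{$(m,d)$-free} if every collection of real $m$-jets on $V$ at the points of $S$ is induced by a real polynomial of degree at most $d$. A single point is $(m,m)$-free.

\begin{lemma}\label{lm:free}
{\rm(i)} The grid $\{1,\dots,r\}^n\subset\C^n$ is $(m,rm+rn)$-free for all $m$.

{\rm(ii)} For every $r$, the variety $V$ contains a set of $K\ge\deg V\cdot r^n-O(r^{n-1})$ points which is $(m,rm+K)$-free for all $m$.
\end{lemma}

\begin{proof}
Suppose that real polynomials $\pi_1,\dots,\pi_n$ of degree at most $r$ vanish on $S$ and are local coordinates on $V$ at each point of $S$. Suppose also that polynomials of degree at most $b$ take arbitrary values on $S$. Then the sums $\sum_{|\alpha|\le m}g_\alpha\pi^\alpha$ with $\deg g_\alpha\le b$ realize all $m$-jets, as one sees by choosing the $g_\alpha$ in order of increasing $|\alpha|$. So $S$ is $(m,rm+b)$-free. For the grid, take $\pi_i(p)=\prod_{j=1}^r(p_i-j)$ and $b=rn$.

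For (ii) we may take $b=K$, and must find the $\pi_i$. By Bertini's theorem there are real affine functions $l_1,\dots,l_{n-1}$ that cut out on $V$ an irreducible curve $C$ of degree $\deg V$, and do so transversally along some real arc of smooth points of $V$. The Hilbert polynomial of $C$ shows that the polynomials of degree at most $r$ restrict to a space of dimension at least $r\deg V-O(1)$. Hence some real $\pi_n$ of degree at most $r$, not identically zero on $C$, vanishes at $r\deg V-O(1)$ points of the arc. It has at most $r\deg V$ zeros on $C$ counted with multiplicity, so all but $O(1)$ of these zeros are simple. The simple real zeros persist on the nearby curves $V\cap\{l_i=\text{const}\}$. For $i<n$ put $\pi_i=\prod_{j=1}^r(l_i-j\delta)$ with $\delta>0$ small.
\end{proof}

\section{On the maximal number of real inflection points of an apparent contour}

Write points of $\R^n$ as $p=(x,y,z)$ with $z\in\R^{n-2}$. For a real polynomial $G$, consider the \emph{polar curve} and the function
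\[
Z=\{G=0,\ G_z=0\},\qquad \tau=G_x/G_y .
\]
The projection of $Z$ to the $(x,y)$-plane is the \emph{apparent contour} of $\{G=0\}$, and $(\tau,1)$ is its normal direction.

\begin{definition}
A real point $p\in Z$ is a \emph{contour flex} of $G$ if $G_y(p)\ne0$, the differentials of $G,G_{z_1},\dots,G_{z_{n-2}}$ are independent at $p$, and $p$ is a nondegenerate critical point of $\tau|_Z$. We call $\tau(p)$ its \emph{slope}. Let $f_n(d)$ be the maximal number of contour flexes of a real polynomial of degree at most $d$ in $n$ variables.
\end{definition}

A contour flex $p$ persists under small perturbations of $G$. It also survives translations, rescalings of the individual coordinates, and multiplication of $G$ by a polynomial not vanishing at $p$. Contour flexes are isolated intersection points of $Z$ with the Hessian hypersurface, so
\[
f_n(d)\le(n+1)\,d(d-1)^{n-2}(d-2)\qquad(d\ge2).
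\]
Klein's theorem says that $f_2(d)=d(d-2)$, one third of this bound.

\begin{theorem}\label{th:flex}
For $n\ge3$ we have $f_n(d)=(n+1)d^n-O(d^{n-1})$.
\end{theorem}

\subsection{Surfaces}
We begin with polynomials having four terms.

\begin{lemma}\label{lm:horn}
Let $m_0,\dots,m_3\in\Z^3_{\ge0}$ be the vertices of a tetrahedron of volume $1/6$. Let $B_k=(a_k,b_k,c_k)\in\Z^3$ be the gradients of its barycentric coordinates, and put
\[
Q(s)=\sum_{k=0}^3\frac{a_k^2}{a_ks+b_k}.
\]
Every simple real root of
\begin{equation}\label{eq:flex}
s(s+1)Q(s)=1
\end{equation}
at which no $a_ks+b_k$ vanishes gives a contour flex of $G=\sum_kp^{m_k}$ in $(\R^*)^3$. Distinct roots give distinct points.
\end{lemma}

\begin{proof}
Put $u_k=p^{m_k}$. The map $p\mapsto[u_0:\dots:u_3]$ identifies $(\R^*)^3$ with the complement of the coordinate planes in $\R P^3$. Its inverse is
\[
x=\prod u_k^{a_k},\qquad y=\prod u_k^{b_k},\qquad z=\prod u_k^{c_k},
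\]
which is well defined because $\sum B_k=0$. The surface $G=0$ becomes the plane $\sum u_k=0$. On this plane the vector $\lambda=(xG_x,yG_y,zG_z)=\sum u_km_k$ satisfies $\langle B_k,\lambda\rangle=u_k$. So $\lambda$ is a system of homogeneous coordinates on the plane, and the equation $G_z=0$ cuts out the line $\lambda_3=0$ transversally.

Parametrize this line by $\lambda=(s,1,0)$, so that $u_k=a_ks+b_k$ and $G_y\ne0$. Then $\tau=sy/x$ and
\[
\frac{d\log x}{ds}=Q(s),\qquad
\frac{d\log y}{ds}=\sum_k\frac{a_k(u_k-a_ks)}{u_k}=-sQ(s).
\]
Hence $d\log\tau/ds=\bigl(1-s(s+1)Q(s)\bigr)/s$. The roots in question are nonzero, and the lemma follows.
\end{proof}

The idea is to make the vectors $(a_k,b_k)$ large. Then $Q$ is large, and the roots of \eqref{eq:flex} approach the zeros of its left-hand side. For a large integer $T$, define linear forms on $\R^3$ by the coefficient vectors
\begin{equation}\label{eq:forms}
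\ell_0=0,\quad \ell_1=(T,\,3T,\,1),\quad \ell_2=(2T+1,\,8T,\,2),\quad \ell_3=(4T+6,\,24T+1,\,4).
\end{equation}
Since $\ell_2-2\ell_1=(1,2T,0)$ and $\ell_3-4\ell_1=(6,12T+1,0)$, we have $\det(\ell_1,\ell_2,\ell_3)=1$. The planes on which some $\ell_i-\ell_j$, $i\neq j$, takes an integer value divide $\R^3$ into lattice tetrahedra of volume $1/6$, which we call \emph{cells}. They are the lattice translates of the six tetrahedra
\[
\{1\ge\ell_i\ge\ell_j\ge\ell_k\ge0\},\qquad\{i,j,k\}=\{1,2,3\}.
\]
The barycentric gradients of such a cell are $\ell_0-\ell_i$, $\ell_i-\ell_j$, $\ell_j-\ell_k$ and $\ell_k-\ell_0$.

\begin{lemma}\label{lm:four}
If $T$ is large enough, then for every cell equation \eqref{eq:flex} has four simple real roots at which no $a_ks+b_k$ vanishes.
\end{lemma}

\begin{proof}
All $a_k$ are nonzero. With $r_k=b_k/a_k$ we have $Q=\sum a_k/(s+r_k)$. Since $\sum a_k=\sum a_kr_k=0$, this function is $O(s^{-3})$ at infinity. Thus $Q=T\,C_T/P_T$, where $P_T=\prod(s+r_k)$ and $\deg C_T\le1$.

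After division by $T$, the first two components of the vectors \eqref{eq:forms} tend to $(0,0)$, $(1,3)$, $(2,8)$, $(4,24)$. So $C_T$ and $P_T$ tend to polynomials $C$ and $P$, and $\pm C/P$ is one of the three functions
\begin{align*}
\frac1{s+3}+\frac1{s+5}+\frac2{s+8}-\frac4{s+6}&=\frac{18s+84}{(s+3)(s+5)(s+6)(s+8)},\\
\frac1{s+3}+\frac3{s+7}-\frac2{s+8}-\frac2{s+4}&=\frac{8-4s}{(s+3)(s+4)(s+7)(s+8)},\\
\frac2{s+4}-\frac1{s+5}+\frac3{s+7}-\frac4{s+6}&=\frac{10s+52}{(s+4)(s+5)(s+6)(s+7)}.
\end{align*}
They correspond to $(i,j,k)=(1,2,3)$, $(1,3,2)$, $(2,1,3)$; reversing the order changes the sign.

Equation \eqref{eq:flex} reads $s(s+1)C_T-P_T/T=0$. Its left-hand side is a real polynomial of degree exactly four that tends to the cubic $s(s+1)C$. The roots of this cubic are $0$, $-1$ and one of $-14/3$, $2$, $-26/5$. They are distinct, and none is a root of $P$. So for large $T$ the quartic has three simple real roots near them. Its fourth root is then real and tends to infinity. None of the four is a root of $P_T$.
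\end{proof}

\begin{proposition}\label{pr:surf}
We have $f_3(d)\ge4d^3-O(d^2)$.
\end{proposition}

\begin{proof}
Fix $T$ as in Lemma~\ref{lm:four}. Let $\Delta\subset\R^3_{\ge0}$ be the simplex on which the sum of the coordinates is at most $d$, and put
\[
\nu(m)=\sum_{i<j}\bigl(\ell_i(m)-\ell_j(m)\bigr)^2,\qquad
G_t(p)=\sum_{m\in\Delta\cap\Z^3}t^{\nu(m)}p^m\qquad(t>0).
\]
A cell $\sigma\subset\Delta$ is given by inequalities $k_{ij}\le\ell_i-\ell_j\le k_{ij}+1$ with integers $k_{ij}$. The function
\[
\sum_{i<j}(\ell_i-\ell_j-k_{ij})(\ell_i-\ell_j-k_{ij}-1)
\]
vanishes at the vertices of $\sigma$ and is positive at all other lattice points. It has the form $\nu(m)-\langle w,m\rangle-w_0$, and different cells give different vectors $w$.

Consequently, as $t\to0$, the polynomial $t^{-w_0}G_t(t^{-w_1}x,t^{-w_2}y,t^{-w_3}z)$ tends to the sum of the four monomials at the vertices of $\sigma$. By Lemmas~\ref{lm:horn} and~\ref{lm:four}, for small $t$ the polynomial $G_t$ has four contour flexes whose coordinates have exact orders $t^{-w_1},t^{-w_2},t^{-w_3}$. Different cells therefore give different points. The cells have volume $1/6$ and bounded diameter, so $\Delta$ contains $d^3-O(d^2)$ of them.
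\end{proof}

\begin{remark}
In the plane, any two of the three vectors $(a_k,b_k)$ of a unimodular triangle have determinant $\pm1$. So they cannot approximate a large multiple of a nondegenerate configuration. In \eqref{eq:forms} the third coordinate takes care of unimodularity.

There is no conflict with Klein's formula. The contour of a general surface has class $d(d-1)^2$ and $d(d-1)(d-2)$ cusps. The formula merely shows that our contours have at least $d^3-O(d^2)$ acnodes.
\end{remark}

\subsection{Adding a variable}

\begin{lemma}\label{lm:cover}
Let $d\ge3$, let $I\subset\R$ be an open interval, and let $A\subset\R\setminus I$ be finite. There is a real polynomial $R(x,w)$ of degree $d-1$ such that
\begin{itemize}
\item[\rm(i)] $R(x,\cdot)$ has $d-1$ simple real roots for every $x\in A$;
\item[\rm(ii)] there are $(d-1)(d-2)$ points of $I\times\R$ at which $R=R_w=0$ and $R_xR_{ww}\ne0$.
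\end{itemize}
\end{lemma}

\begin{proof}
Take $d-1$ real lines $L_i=w-\alpha_ix-\beta_i=0$ in general position, all of whose intersection points lie over $I$. Put $L=\prod L_i$ and $R=L+\delta L_{ww}$ with $\delta>0$ small. Then (i) holds. At the intersection point of the $i$th and $j$th lines we have $L_{ww}=2\prod_{l\ne i,j}L_l\ne0$. Hence, after magnification by $\delta^{-1/2}$ about this point and division by a constant, $R$ converges to $L_iL_j+2$. The hyperbola $L_iL_j=-2$ has two real points with a simple vertical tangency, and these persist.
\end{proof}

\begin{proposition}\label{pr:susp}
For $n\ge3$ and $d\ge3$,
\[
f_{n+1}(d)\ge(d-1)f_n(d-1)+d(d-1)^{n-1}(d-2).
\]
\end{proposition}

\begin{proof}
Let $G_0$ have degree at most $d-1$ and $N=f_n(d-1)$ contour flexes. After a translation, none of them lies on $x=0$. Take a polynomial $P$ of degree $d$ in one variable with $d$ simple real roots, and put $H(y,z)=P(y)+\delta_0\sum_jP(z_j)$. For small $\delta_0\ne0$, the system $H=0$, $H_z=0$ has $N'=d(d-1)^{n-2}$ nondegenerate real solutions, all with $H_y\ne0$. Now set
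\[
G=xG_0+\delta_1H+\delta_2x^2
\]
with $\delta_1\ne0$ and $\delta_2$ small. Then $G$ has $N$ contour flexes off $x=0$. Moreover, its polar curve $Z$ crosses $x=0$ transversally at $N'$ real points. The term $\delta_2x^2$ changes neither these points nor the tangents to $Z$ there, and it adds $2\delta_2/G_y$ to $d\tau/dx$. Choose $\delta_2$ so that $d\tau/dx\ne0$ at all $N'$ points.

Let $A$ be the set of $x$-coordinates of the $N$ flexes. Over a small interval $I\ni0$ disjoint from $A$, the curve $Z$ has $N'$ disjoint real branches. Along them the Jacobian of $(G,G_z)$ with respect to $(y,z)$ is nonzero, and so are $G_y$ and $d\tau/dx$. Take $R$ from Lemma~\ref{lm:cover}, choose $g(x,w)$ of degree $d$ with $g_w=R$, and put
\[
G^\eps(x,y,z,w)=G(x,y,z)+\eps g(x,w).
\]
We regard $w$ as an additional $z$-variable. For $\eps\ne0$, the polar curve of $G^\eps$ and its function $\tau$ are given by
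\[
G+\eps g=0,\quad G_z=0,\quad R=0;\qquad \tau^\eps=(G_x+\eps g_x)/G_y .
\]
These formulas also make sense for $\eps=0$. They then describe the curve $Z^0=\{(p,w):p\in Z,\ R(x,w)=0\}$ and the pullback $\tau^0$ of $\tau$. At real points of the following two kinds, $Z^0$ is cut out transversally and $\tau^0$ has a nondegenerate critical point.

(a) Over each of the $N$ flexes there are $d-1$ points with $R_w\ne0$. At these points $Z^0\to Z$ is a local diffeomorphism.

(b) Each of the $N'$ branches can be combined with each point of Lemma~\ref{lm:cover}(ii). At the resulting point, $w$ is a local coordinate on $Z^0$ and $x$ has a nondegenerate critical point. So does $\tau^0$, because $d\tau/dx\ne0$.

These $(d-1)N+(d-1)(d-2)N'$ distinct points persist for small $\eps\ne0$ and become contour flexes of $G^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flex}]
The upper bound was noted above. The lower bound follows by induction on $n$ from Propositions~\ref{pr:surf} and~\ref{pr:susp}.
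\end{proof}

\section{On the maximal $\R$-degree of the evolute}

We now turn contour flexes into sheets of the evolute and settle Problem~\ref{pr:deg}.

\begin{lemma}\label{lm:slopes}
For $m\ge3$ there is a real polynomial $G$ of degree at most $m$ with $N=f_n(m)$ contour flexes whose slopes satisfy $-1<\tau_1<\dots<\tau_N<1$.
\end{lemma}

\begin{proof}
Start with any $G$ having $N$ contour flexes. The slopes depend analytically on the coefficients. Given two flexes $p\ne p'$, choose an affine function $l$ with $l(p)=1$ and $l(p')=0$, and add $\delta\,(x-x(p))\,l^2$ to $G$. Both points stay on the polar curve. The value $\tau(p')$ is unchanged, while $\tau(p)$ changes by $\delta/G_y(p)$. The new critical values differ from these values by $O(\delta^2)$. So the difference of the two slopes is not constant, and a general small perturbation makes all slopes distinct. Finally, rescale $x$.
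\end{proof}

Fix such a $G$ and a complex ball centred at $0$ that contains its flexes. Let $\mathcal H$ be the Banach space of bounded holomorphic functions on this ball that are real at real points.

\begin{lemma}\label{lm:stable}
There are continuous functions $\Phi_1,\dots,\Phi_N$ on a neighbourhood of $(G,0)$ in $\mathcal H\times\mathcal H$, with $\Phi_j(G,0)=\tau_j$, that have the following property. If $\tau=\Phi_j(\tilde G,h)$, then the restriction of $\tau x+y+h$ to $\{\tilde G=0\}$ has a degenerate critical point at a real point of the ball where $d\tilde G\ne0$.
\end{lemma}

\begin{proof}
Consider the $n+1$ equations
\[
\tilde G=0,\qquad \nabla(\tau x+y+h)=\mu\nabla\tilde G
\]
in the $n+2$ unknowns $(p,\mu,\tau)$. For $(\tilde G,h)=(G,0)$ they say that $p\in Z$, $\mu=1/G_y$ and $\tau=G_x/G_y$. So near the $j$th flex they transversally cut out a curve, on which $\tau$ has a nondegenerate critical point. By the implicit function theorem this point persists under perturbation. Let $\Phi_j$ be its critical value. At the critical point the tangent vector to the curve has no $\tau$-component, so the Jacobian of the equations with respect to $(p,\mu)$ is singular. This Jacobian is the bordered Hessian, whose vanishing means that the constrained critical point is degenerate.
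\end{proof}

Let $S\subset V$ be an $(m,d)$-free set. For each $c\in S$ choose independent real vectors $a_c,b_c\in T_cV$, and put
\[
\xi_c(q)=\langle q-c,a_c\rangle,\qquad \eta_c(q)=\langle q-c,b_c\rangle,\qquad \theta_c=\xi_c/\eta_c .
\]
The next proposition makes the evolute follow all the hyperplanes $\theta_c=\tau_j$ at once.

\begin{proposition}\label{pr:sheets}
Let $\delta>0$, and let $U_c\subset\R^M$, $c\in S$, be compact sets with $\eta_c\ne0$ on $U_c$. There is a nonempty open set of real polynomials $F$ of degree $d$ with the following property. There are continuous functions $\varphi_{c,j}\colon U_c\to(\tau_j-\delta,\tau_j+\delta)$ such that every $q\in U_c$ with $\theta_c(q)=\varphi_{c,j}(q)$ is focal, with a real foot within distance $\delta$ of $c$.
\end{proposition}

\begin{proof}
Complete $a_c,b_c$ to a real basis of $T_cV$ by vectors $v_{c,1},\dots,v_{c,n-2}$. Choose a real analytic local parametrization of $V$ of the form
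\[
\psi_c(p)=c+xa_c+yb_c+\sum_iz_iv_{c,i}+O(\|p\|^2).
\]
Since $\deg G\le m$, the coefficients of $\eps^mG(p/\eps)$ are bounded as $\eps\to0$. Fix a linear right inverse of the map from polynomials to jets at $S$. It yields a bounded family of real polynomials $F_\eps$ of degree at most $d$ such that, for every $c$, the $m$-jet of $F_\eps\circ\psi_c$ at $0$ is $\eps^mG(p/\eps)$. Hence
\[
\tilde G_c(p):=\eps^{-m}F_\eps(\psi_c(\eps p))=G(p)+O(\eps)\quad\text{in }\mathcal H .
\]
For $q\in U_c$ we have
\[
\frac{|c-q|^2-|\psi_c(\eps p)-q|^2}{2\eps\,\eta_c(q)}=\theta_c(q)\,x+y+h_{c,q}(p),
\qquad
h_{c,q}=\sum_i\frac{\langle q-c,v_{c,i}\rangle}{\eta_c(q)}\,z_i+O(\eps).
\]
Choose first the vectors $v_{c,i}$ short, and then $\eps$ small. Then $(\tilde G_c,h_{c,q})$ is as close to $(G,0)$ as we wish, uniformly in $q\in U_c$. By Lemma~\ref{lm:stable}, the functions $\varphi_{c,j}(q)=\Phi_j(\tilde G_c,h_{c,q})$ have the required property for $F=F_\eps$. With $\eps$ fixed, the same argument applies to every $F$ close enough to $F_\eps$.
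\end{proof}

From now on $\delta$ is so small that the intervals $[\tau_j-\delta,\tau_j+\delta]$ are disjoint and lie in $(-1,1)$.

\begin{corollary}\label{cor:deg}
If $V$ has an $(m,d)$-free set of $K$ points, with $m\ge3$, then $\Rdeg E_F\ge Kf_n(m)$ for a nonempty open set of real polynomials $F$ of degree $d$.
\end{corollary}

\begin{proof}
Choose the $a_c$ so that the hyperplanes $\xi_c=0$ are distinct. A general line meets them transversally at distinct points $q_c$ with $q_c-c\not\perp T_cV$. Choose $b_c$ with $\eta_c(q_c)\ne0$. After multiplying the $a_c$ by a large constant, we find disjoint segments of the line around the $q_c$ on which $\eta_c\neq0$ and $\theta_c$ runs from $-1$ to $1$. Apply Proposition~\ref{pr:sheets} to small disjoint compact neighbourhoods $U_c$ of these segments. By the intermediate value theorem, each $\theta_c-\varphi_{c,j}$ has a zero on the line and on every nearby line. These $KN$ zeros are distinct points of $E_F$.
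\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:deg}]
By Proposition~\ref{pr:complex} and the inequality $\Rdeg E_F\le\deg\Sigma_F$, it suffices to bound the maximal $\R$-degree from below. For (i), use Corollary~\ref{cor:deg} with $K=1$ and $m=d$, and apply Theorem~\ref{th:flex}.

For (ii), fix $r$, take the $K$ points of Lemma~\ref{lm:free}(ii), and put $m=\lfloor(d-K)/r\rfloor$. We obtain
\[
\liminf_{d\to\infty}\ d^{-n}\max_F\Rdeg E_F\ \ge\ (n+1)K/r^n\ \ge\ (n+1)\deg V-O(1/r).
\]
Now let $r\to\infty$.
\end{proof}

\section{On the maximal numbers of multiple points and chambers}

In this section $V=\C^n$ with $n\ge3$, and $d$ is large. Theorem~\ref{th:ch}, which answers Problems~\ref{pr:mult} and~\ref{pr:ch}, follows from the three propositions below together with Proposition~\ref{pr:complex}.

\subsection{Lower bounds}

\begin{proposition}\label{pr:lower}
The lower bounds in Theorem~\ref{th:ch} hold on nonempty open sets of real polynomials of degree $d$.
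\end{proposition}

\begin{proof}
Put $r=\lfloor d^{1/(n+1)}\rfloor$, $m=\lfloor d/r\rfloor-n$, $K=r^n$ and $N=f_n(m)$. The grid $S=\{1,\dots,r\}^n$ is $(m,d)$-free. Both $K$ and $m$ have order $d^{n/(n+1)}$, and Theorem~\ref{th:flex} gives
\[
KN=(n+1)d^n\bigl(1+O(d^{-n/(n+1)})\bigr).
\]
So it suffices to obtain $\Rdeg_kE_F^{(k)}\ge\binom KkN^k$, and at least $\binom Kn(N-1)^n$ chambers.

Fix a $k$-plane $\Pi$, disjoint from $S$ if $k<n$. For general vectors $a_c$, any $k$ of the hyperplanes $\xi_c=0$ meet $\Pi$ transversally at one point. The resulting $\binom Kk$ \emph{vertices} are distinct and do not belong to $S$. Choose the $b_c$ so that no $\eta_c$ vanishes at a vertex. At the vertex belonging to a $k$-element set $J\subset S$, the functions $\theta_c$, $c\in J$, are local coordinates on $\Pi$. After multiplying all $a_c$ by a large constant, we obtain disjoint boxes $\{|\theta_c|\le1,\ c\in J\}$ in these charts, on which no $\eta_c$ vanishes. Apply Proposition~\ref{pr:sheets} with $\delta<1/2$, taking for every $U_c$ a small compact neighbourhood in $\R^n$ of the union of the boxes.

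Fix a box and indices $j_c\in\{1,\dots,N\}$, $c\in J$. By Brouwer's fixed point theorem, the system $\theta_c=\varphi_{c,j_c}$, $c\in J$, has a solution in the box. This point has $k$ real feet, which are distinct because they lie near distinct grid points. Different choices of indices give different solutions. The same holds in all $k$-planes near $\Pi$, which proves the first bound.

Now let $k=n$. For a box and indices $j_c\in\{1,\dots,N-1\}$, consider the subset of the box defined by
\[
\varphi_{c,j_c}<\theta_c<\varphi_{c,j_c+1}\qquad(c\in J).
\]
It is nonempty and open, its closure lies in the interior of the box, and its boundary lies in $E_F$. Since $E_F$ has empty interior, this subset contains a chamber. The $\binom Kn(N-1)^n$ subsets so obtained are disjoint.
\end{proof}

\subsection{Upper bounds}
Let $F$ be real and generic, and put $D=\deg\Sigma_F$. Let $\Omega\subset X_F\times\C$ be the set of pairs $(p,t)$ that satisfy the determinantal equation in \eqref{eq:focal}, and put $e(p,t)=p+t\nabla F(p)$. The fibre of $e\colon\Omega\to\C^n$ over $q$ is in bijection with the set of feet of $q$. By Lemma~\ref{lm:generic}, $\Omega$ has pure dimension $n-1$, and the fibres of $e$ have at most $n$ points.

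\begin{proposition}\label{pr:mupper}
For $1\le k\le n$ we have $\Rdeg_kE_F^{(k)}\le D^k/k!$.
\end{proposition}

\begin{proof}
For a general complex $k$-plane $\Pi$, consider the map
\[
\Pi\times\Omega^k\to(\C^n)^k,\qquad(q,\omega_1,\dots,\omega_k)\mapsto\bigl(q-e(\omega_1),\dots,q-e(\omega_k)\bigr).
\]
Its source and target have pure dimension $kn$. A general fibre has at most $D^k$ points. Indeed, $k$ general translates of $\Sigma_F$ meet $\Pi$ in at most $D^k$ common points, and these avoid the translates of the codimension-two set over which $e$ is not injective.

In the fibre over $0$, the points with distinct $\omega_i$ form an open subset, which is finite by Lemma~\ref{lm:generic}(ii). So they are isolated in the fibre, and the map is open at each of them. Hence there are at most $D^k$ of them. Every point of $\Pi$ with at least $k$ feet accounts for at least $k!$ of them. Finally, every nonempty open set of real $k$-planes contains a general one.
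\end{proof}

To count chambers we use the resolution of an image by alternating cochains on its multiple point spaces, an idea due to Goryunov and Mond \cite{GM}. We also use Milnor's theorem \cite{Mi}: an algebraic subset of $\R^s$ defined by equations of degree at most $b$ has total Betti number at most $b(2b-1)^{s-1}$.

\begin{proposition}\label{pr:cupper}
The number of chambers is at most $D^n/n!+O(d^{n^2-1})$.
\end{proposition}

\begin{proof}
Let $\Omega_\R$ be the real locus of $\Omega$, so that $E_F=e(\Omega_\R)$. The map $e\colon\Omega_\R\to\R^n$ is proper. Indeed, suppose that feet $p$ tend to infinity while their focal points stay bounded. A limit $u$ of $p/|p|$ satisfies $F_d(u)=0$, and $\nabla F_d(u)$ is a nonzero multiple of $u$. This contradicts Euler's identity. So $p$ stays bounded, and then so does $t$.

Thus $E_F$ is closed, of dimension less than $n$. The exact sequence of compactly supported cohomology shows that the number of chambers is $1+\dim H_c^{n-1}(E_F;\Q)$.

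Let $\Omega_k$ be the $k$-fold fibre product of $\Omega_\R$ over $E_F$. Let $\mathcal A^k$ be the summand of the direct image of the constant sheaf $\Q_{\Omega_k}$ on which the symmetric group acts by the sign. Since $e$ is proper with finite fibres, the stalk of $\mathcal A^k$ at $q$ is the space of alternating functions on $(e^{-1}(q)\cap\Omega_\R)^k$. The simplicial coboundary gives a complex of sheaves
\[
0\to\Q_{E_F}\to\mathcal A^1\to\mathcal A^2\to\dots\to\mathcal A^n\to0 .
\]
Each stalk is the augmented cochain complex of a simplex with at most $n$ vertices, so the complex is exact. Consequently
\[
\dim H_c^{n-1}(E_F;\Q)\le\sum_{k=1}^n\dim H_c^{n-k}(E_F;\mathcal A^k).
\]
The term with $k=n$ is the cardinality of $E_F^{(n)}$, which is at most $D^n/n!$ by Proposition~\ref{pr:mupper}.

For $k<n$, the $k$th term is at most $\dim H_c^{n-k}(\Omega_k;\Q)$. The set $\Omega_k$ is defined in $\R^{k(n+1)}$ by equations of degree $O(d)$. Inversion about a point outside $\Omega_k$ realizes its one-point compactification as an algebraic subset of the same space, again with equations of degree $O(d)$. By Milnor's theorem the $k$th term is $O(d^{k(n+1)})$, and $k(n+1)\le n^2-1$.
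\end{proof}

\section{Remaining questions}

\noindent{\bf 1.} We have determined only leading terms. Exact equality with the complex count can fail in low degree. For instance, the contour of a general cubic surface is a sextic of class $12$ with six cusps and no nodes, so Klein's formula allows at most $12$ of its $24$ inflection points to be real.

\begin{problem}
For $n\ge3$ and large $d$, is there a nonempty open set of real polynomials $F$ of degree $d$ with $\Rdeg E_F=\deg\Sigma_F$?
\end{problem}

\noindent{\bf 2.} Our method controls the smooth sheets of the evolute and their intersections. It does not reach the analogue of the problem on real vertices in \cite{PRS}, which concerns cuspidal edges, swallowtails and umbilics. See \cite{Pi,BRW} for complex counts.

\begin{problem}
Asymptotically, what proportion of the umbilics of a general real surface of degree $d$ can be real?
\end{problem}

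\noindent{\bf 3.} Theorem~\ref{th:deg}(ii) covers complete intersections of dimension at least two when one degree grows and the others are fixed. Does the same conclusion hold when all the degrees grow together?

\end{document}
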